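\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Lu{{\Lambda^u}}
\def\Ls{{\Lambda^s}}
\def\lu{{\lambda^u}}
\def\ls{{\lambda^s}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\Rl{\underline{R}}
\def\Ru{\overline{R}}
\def\htop{h_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\subjclass{Primary: 37B20; Secondary: 37C45, 37D25}
\keywords{return time, Lyapunov exponents, entropy, dimension}

\begin{document}

\title{Recurrence of balls, entropy and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the lower bound of Saussol, Troubetzkoy and Vaienti for the first return time of a small ball. One inequality holds for every ergodic measure of positive entropy. A second holds on hyperbolic sets and is optimal for all values of its parameters. Examples show that their conjectured bound, dimension over entropy, is false, even for linear Anosov maps and even for smooth measures.
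\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian manifold $M$, and let $\mu$ be an ergodic invariant probability measure with entropy $h>0$. The Poincar\'e recurrence of a set $B$ is
\[
\tau(B):=\min\{k>0\colon f^k(B)\cap B\neq\emptyset\}.
\]
We study the rates
\[
\Rl(x):=\liminf_{r\to0}\frac{\tau(B(x,r))}{-\log r},\qquad
\Ru(x):=\limsup_{r\to0}\frac{\tau(B(x,r))}{-\log r}.
\]
They control the short returns that must be discarded in limit laws for return times, and they enter the spectrum of recurrence dimensions of \cite{acs}.

Denote by $\Lu$ and $\lu$ the largest and smallest positive Lyapunov exponents of $\mu$, and by $\Ls$ and $\ls$ the smallest and largest negative ones. Saussol, Troubetzkoy and Vaienti \cite{stv} proved that
\begin{equation}\label{old}
\Rl(x)\ge T:=\frac1\Lu-\frac1\Ls\qquad\text{for $\mu$-almost every $x$.}
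\end{equation}
For hyperbolic measures with a nonuniform specification property they also proved
\begin{equation}\label{upper}
\Ru(x)\le \frac1\lu-\frac1\ls\qquad\text{for $\mu$-almost every $x$.}
\end{equation}
Oliveira and Tian \cite{ot} showed that \eqref{upper} holds for every ergodic hyperbolic measure, and Varandas \cite{v} studied the analogous question for dynamical balls. At the end of Section~4 of \cite{stv} it is observed that counting periodic points gives $\Rl\ge\dim_H\mu/\htop(f)$ on a basic set, and it is conjectured that
\begin{equation}\label{conj}
\Rl(x)\ge\frac{\dim_H\mu}{h}\qquad\text{for $\mu$-almost every $x$}
\end{equation}
for all ergodic hyperbolic measures of positive entropy. To our knowledge \eqref{old} has not been improved and \eqref{conj} has remained open.

We improve \eqref{old} in two ways. Theorem~\ref{thm1} needs no additional hypothesis and allows zero exponents. It replaces $T$ by $T/(1-\kappa)$ with an explicit $\kappa$, which is positive as soon as the entropy is too large to be carried by the exponent $\Lu$ alone. In particular \eqref{old} is strict for every smooth measure with at least three distinct non-zero exponents. The idea is that a ball which returns quickly has to reproduce a long piece of the past of its centre. Conditioned on a stable leaf, there are too many possible pasts for the image of the ball to reach a significant proportion of them.

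Theorem~\ref{thm2} assumes that $\mu$ lives on a hyperbolic chain recurrence class, of topological entropy $H$. It gives
\[
\Rl(x)\ge\frac hH\cdot\frac{\dim_H\mu}{h}+\Big(1-\frac hH\Big)T ,
\]
a weighted mean of the conjectured bound and the known one. Its proof refines the counting argument of \cite{stv}.

Section~\ref{ex} contains three examples, each of which disproves \eqref{conj}.
\begin{itemize}
\item For an irreducible hyperbolic automorphism of $\T^d$ we have $\Rl=\Ru=d/\htop$ for \emph{every} ergodic measure of positive entropy.
\item Affine horseshoes show that Theorem~\ref{thm2} is optimal for all admissible values of $\Lu,\Ls,h,H$ and $\dim_H\mu$.
\item For a smooth hyperbolic measure on $\T^6$ even the bound $\dim_H\mu/\htop$ fails. So Theorem~\ref{thm2} is false without uniform hyperbolicity.
\end{itemize}
For Theorem~\ref{thm1} we show that the entropy threshold cannot be lowered and that $\kappa$ cannot be multiplied by any constant larger than one. We do not claim that $\kappa$ is optimal for each value of the parameters. Consequences for the recurrence spectrum are drawn in Section~\ref{ap}.

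\section{Basic definitions}

Throughout, $f$ and $\mu$ are as above and $d=\dim M$. The manifold need not be connected. The exponents $\lambda_1\le\dots\le\lambda_d$ are counted with multiplicity. Since $h>0$, Ruelle's inequality shows that both signs occur. A measure is \emph{smooth} if it is absolutely continuous with respect to volume. Since $\tau$ is monotone, $\Rl$ and $\Ru$ can be computed along the radii $r=e^{-L}$, and $L$ always denotes an integer.

Let $\sigma_i(A)$ be the singular values of a linear map $A$. For $\theta>0$ put
\[
\varphi_N(x):=\sum_{i}\big(\log\sigma_i(D_xf^N)-N\theta\big)^+
=\max_{0\le k\le d}\big(\log\|\wedge^kD_xf^N\|-kN\theta\big).
\]
This sequence is subadditive. We set
\[
S_\mu(\theta):=\sum_i(\lambda_i-\theta)^+=\lim_{N\to\infty}\frac1N\int\varphi_N\,d\mu,
\qquad
S_f(\theta):=\lim_{N\to\infty}\frac1N\max_M\varphi_N .
\]
Thus $0\le S_\mu(\theta)\le S_f(\theta)<\infty$.

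We need three lemmas. The first is contained in the proof of \cite[Theorem~1]{stv}.

\begin{lemma}\label{lip}
For every $\eta>0$ and almost every $x$ there is $K(x)$ such that, for all $y\in M$ and $t\ge0$,
\begin{align*}
\dist(f^tx,f^ty)&\le K(x)e^{(\Lu+\eta)t}\dist(x,y),\\
\dist(f^{-t}x,f^{-t}y)&\le K(x)e^{(|\Ls|+\eta)t}\dist(x,y).
\end{align*}
\end{lemma}

\begin{proof}
There is $c(x)>0$ such that, if $\dist(x,y)\le c(x)e^{-(\Lu+\eta)t}$, the orbit of $y$ stays in the Lyapunov charts along the orbit of $x$ up to time $t$. The chart estimates then give the first inequality. For other $y$ it holds with $K(x)=\diam M/c(x)$. The second inequality is the first for $f^{-1}$.
\end{proof}

The second lemma says that conditioning on a stable leaf does not reduce the entropy of the past.

\begin{lemma}\label{leaf}
For every $\eta>0$ there are a measurable partition $\xi$ with conditional measures $\mu_{\xi(u)}$, a set $\Gamma$ with $\mu(\Gamma)>0$, and a constant $K$, such that for all $u\in\Gamma$ and $n\ge0$:
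\begin{enumerate}
\item[(i)] $\diam f^n(\xi(u))\le Ke^{(\ls+\eta)n}$;
\item[(ii)] the set of $u'\in\xi(u)$ with $\dist(f^{-i}u,f^{-i}u')\le K^{-1}e^{-\eta n}$ for all $0\le i\le n$ has $\mu_{\xi(u)}$-measure at most $Ke^{-(h-\eta)n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dist^s$ be the distance inside stable leaves. Pesin's stable manifold theorem gives a measurable $q\ge1$, with $q\circ f^{\pm1}\le e^{\eta/2}q$, such that for almost every $x$ and all $y\in W^s(x)$ with $\dist^s(x,y)\le1/q(x)$,
\begin{equation}\label{pesin}
\dist^s(x,y)\le q(x)\dist(x,y),\qquad \dist(f^nx,f^ny)\le q(x)e^{(\ls+\eta)n}.
\end{equation}
Carry out the construction of \cite[Part~I, \S3.1]{ly} in a sufficiently small ball. It gives a measurable partition $\xi$ subordinate to $W^s$, a constant $q_0$, and a set of positive measure of points $u$ such that $q(u)\le q_0$ and $\xi(u)$ lies within $\dist^s$-distance $1/q_0$ of $u$. These points satisfy (i).

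Let $V_n(u,\e)$ be the set of $u'\in W^s(u)$ with $\dist^s(f^{-i}u,f^{-i}u')\le\e$ for $0\le i\le n$. Ledrappier and Young proved that
\[
\lim_{\e\to0}\liminf_{n\to\infty}-\frac1n\log\mu_{\xi(u)}(V_n(u,\e))=h\qquad\text{almost everywhere;}
\]
see \cite[Part~II, Proposition~7.2.1 and Corollary~7.2.2]{ly}, and \cite{br} for the $C^{1+\alpha}$ case. Hence there are $\e_0<1$, $K$, and a subset $\Gamma$ of positive measure of the points above, on which $\mu_{\xi(u)}(V_n(u,\e_0))\le Ke^{-(h-\eta)n}$ for all $n$.

Let $Q\ge\max(1,\|Df^{-1}\|)$, increase $K$ so that $K\ge Qq_0^2/\e_0$, and put $q_n=q_0e^{\eta n/2}$. Then $q(f^{-i}u)\le q_n$ for $0\le i\le n$. For $u'$ as in (ii) we claim that
\[
\dist^s(f^{-i}u,f^{-i}u')\le\frac{\e_0}{Qq_n},\qquad 0\le i\le n .
\]
For $i=0$ this follows from \eqref{pesin}. If it holds for some $i<n$, the leaf distance at step $i+1$ is at most $1/q_n$, so \eqref{pesin} applies again and gives the claim for $i+1$. Thus $u'\in V_n(u,\e_0)$.
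\end{proof}

The third lemma is a version of the covering argument of Douady and Oesterl\'e \cite{do}.

\begin{lemma}\label{cover}
Given $\theta,\eta>0$, there are a constant $K$ and a continuous function $\psi\ge0$, with
\[
\int\psi\,d\mu<S_\mu(\theta)+\eta,\qquad \max\psi<S_f(\theta)+\eta,
\]
that have the following property. Suppose that $\diam Y\le\rho$, that $K\rho e^{\theta n}\le1$, and that $\sum_{t=0}^{n-1}\psi(f^ty)\le\Sigma$ for all $y\in Y$. Then $Y$ is a union of at most $Ke^\Sigma$ sets $Y'$ with $\diam f^t(Y')\le K\rho e^{\theta n}$ for $0\le t\le n$.
\end{lemma}

\begin{proof}
Fix $N$, and let $Z$ be a set of diameter at most $\rho'$, where $\rho'$ is small depending on $N$. Choose $z\in Z$ with $\varphi_N(z)\le\inf_Z\varphi_N+1$. In exponential coordinates $f^N(Z)$ lies in a box with half-sides $\rho'(\sigma_i(D_zf^N)+1)$. Cut this box into cubes of side $\rho'e^{N\theta}/(2\sqrt d)$. This splits $Z$ into at most $C_0\exp(\inf_Z\varphi_N)$ pieces whose images under $f^N$ have diameter at most $\rho'e^{N\theta}$, where $C_0\ge1$ depends only on $d$. Put $\psi=(\varphi_N+\log C_0)/N$, with $N$ so large that the two inequalities for $\psi$ hold.

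For each $y\in Y$ there is a residue $0\le s<N$ such that the sum of $N\psi(f^ty)$ over the times $0\le t<n$ with $t\equiv s\pmod N$ is at most $\Sigma$. Split $Y$ into $N$ classes accordingly. Subdivide the class $s$ successively at the times $t=s,s+N,\dots$ below $n$, applying the previous paragraph to the $f^t$-image of each current piece. For large $K$ all these images are small enough, and the final pieces satisfy the diameter bound.

Give the class weight one, and at each subdivision share the weight of a piece equally among its non-empty children. At time $t$ the piece containing $y$ has at most $e^{N\psi(f^ty)}$ children. So every final piece has weight at least $e^{-\Sigma}$, and each class has at most $e^\Sigma$ final pieces.
\end{proof}

\section{Statement of results}

\begin{theorem}\label{thm1}
Let $\mu$ be an ergodic measure with entropy $h>0$. For $0<\theta<\Lu$ put
\[
\kappa(\theta):=\frac{|\ls|}{|\ls|+\theta}\cdot
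\frac{h\,(1-\theta/\Lu)-S_\mu(\theta)}{h+S_f(\theta)-S_\mu(\theta)}<1 .
\]
Then for $\mu$-almost every $x$
\[
\liminf_{r\to0}\frac{\tau(B(x,r))}{-\log r}\ge
\frac1{1-\kappa(\theta)}\Big(\frac1\Lu-\frac1\Ls\Big).
\]
\end{theorem}

Inequality \eqref{old} is the limiting case $\theta\to\Lu$. Since $f$ and $f^{-1}$ have the same function $\tau$, the theorem can also be applied to $f^{-1}$.

The support of $\mu$ lies in a single chain recurrence class. This class is hyperbolic if, for instance, $f$ is Anosov or satisfies Axiom~A without cycles.

\begin{theorem}\label{thm2}
Let $\mu$ be an ergodic measure with entropy $h>0$. Suppose that the chain recurrence class $X$ containing $\supp\mu$ is hyperbolic, and let $H=\htop(f|_X)$. Then for $\mu$-almost every $x$
\begin{equation}\label{new}
\liminf_{r\to0}\frac{\tau(B(x,r))}{-\log r}\ge T+\frac{\dim_H\mu-hT}{H}.
\end{equation}
\end{theorem}

For an ergodic hyperbolic measure the pointwise dimension exists and equals $\dim_H\mu$ almost everywhere, and it is the sum of the stable and unstable dimensions \cite{bps}. These are at least $h/|\Ls|$ and $h/\Lu$ by \cite{ly}. Hence $\dim_H\mu\ge hT$, and \eqref{new} is strictly better than \eqref{old} unless $\dim_H\mu=hT$.

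Let $k^u$ and $k^s$ be the multiplicities of $\Lu$ and $\Ls$.

\begin{corollary}\label{cor1}
If $h>\min(k^u\Lu,k^s|\Ls|)$, then $\Rl>T$ almost everywhere. This applies to every SRB measure with $\lu<\Lu$, and to every smooth measure with at least three distinct non-zero exponents. A smooth hyperbolic measure gives equality in \eqref{old} if and only if it has exactly two distinct exponents.
\end{corollary}

The threshold cannot be lowered. In the second example of \cite[Section~4]{stv}, take Lebesgue measure on the first factor. Then $h=k^u\Lu=k^s|\Ls|$ and $\Rl=T$, although $\lu<\Lu$.

\begin{proof}[Proof of Corollary~\ref{cor1}]
By symmetry assume $h>k^u\Lu$. Let $\theta$ be the largest exponent below $\Lu$, which is positive by Ruelle's inequality. Then $S_\mu(\theta)=k^u(\Lu-\theta)$, so
\[
h(1-\theta/\Lu)-S_\mu(\theta)=(1-\theta/\Lu)(h-k^u\Lu)>0
\]
and $\kappa(\theta)>0$. For an SRB measure $h$ is the sum of the positive exponents, and for a smooth measure this holds for both $f$ and $f^{-1}$. Finally, if $\mu$ is hyperbolic with two distinct exponents, the bounds \eqref{old} and \eqref{upper} coincide.
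\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $a=\Lu$, $b=|\Ls|$, $c=|\ls|$, $S=S_\mu(\theta)$, $S'=S_f(\theta)$ and $\kappa=\kappa(\theta)$. By \eqref{old} we may assume $\kappa>0$. Fix $R$ with $T<R<T/(1-\kappa)$. We show that for almost every $x$ we have $\tau(B(x,e^{-L}))>RL$ for all large $L$.

\smallskip\noindent\emph{Step 1: parameters.} Put
\[
m=R-T,\qquad \ell=\frac{c\,\theta}{c+\theta}R,\qquad J=T-\frac\ell a-\frac\ell c .
\]
Then $R=\ell/\theta+\ell/c$ and $J=\ell/\theta-\ell/a-m$. The choice of $R$ gives $m<\kappa R$. Since $S'\ge S\ge0$, we have $\kappa R\le\ell/\theta-\ell/a$. Hence $J>0$, and this implies $\ell<1$ because $T\le1/a+1/c$. Substituting the definition of $\kappa$ gives
\begin{equation}\label{gap}
\Delta:=hJ-S\,(J+\ell/a)-S'm=(h+S'-S)(\kappa R-m)>0 .
\end{equation}

Choose $\e>0$ small in terms of these quantities, put $\gamma=\frac12\e\min(\theta,b)$, and then choose $\eta>0$ small in terms of $\e$. Take $\xi,\Gamma,\psi$ and a common constant $K$ from Lemmas~\ref{leaf} and~\ref{cover}. From now on $L$ is large. Define
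\begin{gather*}
t_0=-\lfloor(1/b-\e)L\rfloor,\qquad t_1=\lfloor(1-\ell)L/a\rfloor,\qquad t_2=\lfloor(1/a-\e)L\rfloor,\\
\rho=e^{-(\ell-2\eta/a)L},\qquad \Sigma=\big(S(J+\ell/a)+S'm+(2S'+1)\e\big)L .
\end{gather*}
Call a pair of integers $(p,j)$ \emph{admissible} if
\[
(T-\e)L\le p\le RL,\qquad (\ell/c+\e)L\le t_1-j\le(\ell/c+2\e)L .
\]
For such a pair put $k=j-t_0$ and $n=p+j-t_1$. Then $t_0<j<t_1<t_2\le p+t_0$, and
\begin{equation}\label{kn}
(J-4\e)L\le k\le JL,\qquad k\le n\le(\ell/\theta-\e)L .
\end{equation}
Let $E(L,p,j)$ be the set of $u\in\Gamma$ for which there is $v\in M$ with
\begin{enumerate}
\item[(a)] $\dist(v,f^{t_1-j}u)\le\rho$;
\item[(b)] $\dist(f^{n-i}v,f^{-i}u)\le e^{-\gamma L}$ for $0\le i\le k$;
\item[(c)] $\sum_{i=0}^{n-1}\psi(f^iv)\le\Sigma$.
\end{enumerate}
This set is the intersection of $\Gamma$ with a compact set.

\smallskip\noindent\emph{Step 2: the set $E=E(L,p,j)$ is small.} Fix an atom $C$ of $\xi$ which meets $E$. For each $u\in E\cap C$ choose a point $v(u)$ satisfying (a)--(c), and let $Y$ be the set of these points. By Lemma~\ref{leaf}(i),
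\[
\diam f^{t_1-j}(C)\le Ke^{-(c-\eta)(\ell/c+\e)L}\le\rho ,
\]
so $\diam Y\le3\rho$ by (a). By \eqref{kn},
\[
3K\rho e^{\theta n}\le3Ke^{-(\theta\e-2\eta/a)L}\le e^{-\gamma L}.
\]
By (c) and Lemma~\ref{cover}, $Y$ is a union of at most $Ke^\Sigma$ pieces whose images under $f^0,\dots,f^n$ have diameter at most $e^{-\gamma L}$. If $v(u)$ and $v(u')$ lie in the same piece, then (b) gives
\[
\dist(f^{-i}u,f^{-i}u')\le3e^{-\gamma L}\le K^{-1}e^{-\eta k},\qquad 0\le i\le k .
\]
Lemma~\ref{leaf}(ii), together with \eqref{gap} and \eqref{kn}, now yields
\[
\mu_C(E)\le K^2e^{\Sigma-(h-\eta)k}\le e^{-\Delta L/2}.
\]
Integrating over $C$ gives $\mu(E)\le e^{-\Delta L/2}$. There are $O(L^2)$ admissible pairs and $\mu$ is invariant. By the Borel--Cantelli lemma, for almost every $x$ and all large $L$,
\begin{equation}\label{bc}
f^jx\notin E(L,p,j)\qquad\text{for every admissible $(p,j)$.}
\end{equation}

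\smallskip\noindent\emph{Step 3: a short return contradicts \eqref{bc}.} Let $x$ satisfy \eqref{old}, \eqref{bc} and Lemma~\ref{lip}, as well as the ergodic theorem for $\psi$ and for the indicator of $\Gamma$ in both time directions. Suppose that $L$ is large and $p=\tau(B(x,e^{-L}))\le RL$. By \eqref{old}, $p\ge(T-\e)L$. The orbit of $x$ visits $\Gamma$ in every subinterval of $[t_0,t_2]$ of length $\e L$. So we can choose $j$ with $(p,j)$ admissible and $u:=f^jx\in\Gamma$.

Take $y$ such that both $y$ and $f^py$ lie in $B(x,e^{-L})$, and put $v=f^{t_1}y$. Lemma~\ref{lip} gives
\[
\dist(v,f^{t_1}x)\le K(x)e^{-\ell L+\eta L/a}\le\rho,
\]
which is (a). It also gives
\begin{equation}\label{follow}
\dist(f^tz,f^tx)\le e^{-\gamma L}\qquad\text{for $z\in B(x,e^{-L})$ and $t_0\le t\le t_2$.}
\end{equation}
Since $f^{n-i}v=f^{j-i}(f^py)$, taking $z=f^py$ proves (b).

The sum in (c) runs along the orbit of $y$ over the times
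\[
[t_1,t_2)\cup[t_2,p+t_0)\cup[p+t_0,p+j).
\]
By \eqref{follow}, during the first and third intervals this orbit follows that of $x$ at the times $[t_1,t_2)$ and $[t_0,j)$. These have total length at most $(\ell/a+J)L$. By uniform continuity of $\psi$ and the ergodic theorem, they contribute at most $(S+\eta)(J+\ell/a)L+o(L)$. The second interval has length at most $(m+2\e)L+2$, and $\psi<S'+\eta$ everywhere. This proves (c). Thus $f^jx\in E(L,p,j)$, contrary to \eqref{bc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first record a closing property. There is $C$ such that, for small $r$ and $x\in X$, if $\tau(B(x,r))=p$ then $f^p$ has a fixed point in $X\cap B(x,Cr)$.

Indeed, the returning orbit is a periodic $2r$-pseudo-orbit that passes within distance $r$ of $X$. Any Hausdorff limit of such pseudo-orbits as $r\to0$ is chain transitive and meets $X$, so it lies in $X$. For small $r$ the pseudo-orbit therefore lies in any prescribed neighbourhood of $X$. The Anosov closing lemma \cite[Theorem~6.4.15]{kh} gives a fixed point $z\in B(x,Cr)$ of $f^p$ whose orbit stays near $X$. The local stable and unstable manifolds of $z$ meet the local unstable and stable manifolds of $x$. Hence $z$ is chain equivalent to $x$, and $z\in X$.

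Let $\delta=\dim_H\mu$. By \eqref{old} we may assume $\delta>hT$. Fix $R$ with $T<R<T+(\delta-hT)/H$, and a small $\e>0$. Let $\e_0>0$ be such that two orbits in $X$ which stay $3\e_0$-close coincide. Let $\mathcal Z$ be a finite partition of $X$ of diameter less than $\e_0$. Put
\[
n_+=\lfloor(1/\Lu-\e)L\rfloor,\qquad n_-=\lfloor(1/|\Ls|-\e)L\rfloor,\qquad n=n_++n_- .
\]
Call $x\in X$ \emph{$L$-good} if
\begin{enumerate}
\item[(a)] $\dist(f^tx,f^tz)\le\e_0$ for $z\in B(x,Ce^{-L})$ and $-n_-\le t\le n_+$;
\item[(b)] the atoms of $\bigvee_{t=0}^{n_+}f^{-t}\mathcal Z$ and $\bigvee_{t=0}^{n_-}f^{t}\mathcal Z$ containing $x$ have measures at least $e^{-(h+\e)n_+}$ and $e^{-(h+\e)n_-}$ respectively;
\item[(c)] $\mu(B(x,2Ce^{-L}))\le e^{-(\delta-\e)L}$.
\end{enumerate}
By Lemma~\ref{lip}, the Shannon--McMillan--Breiman theorem and the existence of the pointwise dimension, almost every $x$ is $L$-good for all large $L$.

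Let $n\le p\le RL$, and let $P$ be the set of fixed points of $f^p$ in $X$ that lie within $Ce^{-L}$ of an $L$-good point. Fix a $(p-n,\e_0)$-spanning subset of $X$ with $O(e^{(H+\e)(p-n)})$ elements. To each $z\in P$ attach the two atoms in (b) of one nearby good point, and an element of the spanning set which shadows $f^{n_+}z$.

Two points of $P$ with the same data stay $3\e_0$-close at the $p$ consecutive times $-n_-\le t<p-n_-$. By periodicity they stay so at all times, and hence they coincide. Therefore
\[
\#P=O\big(e^{(h+\e)n+(H+\e)(p-n)}\big).
\]
By the closing property and (c), the $L$-good points with $\tau(B(x,e^{-L}))=p$ lie in a set of measure at most
\[
\#P\cdot e^{-(\delta-\e)L}\le\exp\big((hT+H(R-T)-\delta+O(\e))L\big).
\]
For small $\e$ this is summable over $p$ and $L$. By \eqref{old}, for almost every $x$ the case $p<n$ occurs for only finitely many $L$. The Borel--Cantelli lemma gives $\Rl\ge R$ almost everywhere.
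\end{proof}

\section{Examples}\label{ex}

Our first example determines the rate for irreducible toral automorphisms. For Lebesgue measure and one expanding map of $\T^2$ the analogous formula is proved in \cite{stv}, where it is expected to be a common phenomenon. The lattice estimate below is classical in nature; see \cite{hl} for related counts of periodic points.

\begin{proposition}\label{torus}
Let $A$ be a hyperbolic automorphism of $\T^d$ whose characteristic polynomial is irreducible over $\mathbb Q$, and let $H=\htop(A)$. Then $\tau(B(x,r))\le\frac dH\log\frac1r+O(1)$ uniformly in $x$. For every ergodic measure $\mu$ of positive entropy,
\[
\lim_{r\to0}\frac{\tau(B(x,r))}{-\log r}=\frac dH\qquad\text{for $\mu$-almost every $x$.}
\]
If $A$ has at least three distinct Lyapunov exponents, then some such $\mu$ satisfies
\[
\frac dH<\frac1\lu-\frac1\ls\le\frac{\dim_H\mu}{h_\mu(A)} .
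\]
\end{proposition}

For instance, \eqref{conj} fails for the companion matrix of $X^3-3X-1$.

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the eigenvalues. Choose Galois conjugate linear forms $\ell_i$, with algebraic integer coefficients, such that $\ell_i\circ A=\alpha_i\ell_i$. They form a basis of the linear forms, so $\prod_i\ell_i(v)$ is a non-zero integer for every non-zero $v\in\Z^d$.

The fixed points of $A^p$ lift to the lattice $P_p=(A^p-I)^{-1}\Z^d$. Its covolume is $1/D_p$, where $D_p=\prod_i|\alpha_i^p-1|\asymp e^{pH}$. Every non-zero $v\in P_p$ satisfies $\prod_i|\ell_i(v)|\ge1/D_p$. Thus $P_p$ is $c\,e^{-pH/d}$-separated for some $c>0$. By Minkowski's second theorem all its successive minima are then comparable to $e^{-pH/d}$, so $P_p$ is $O(e^{-pH/d})$-dense. This gives the upper bound for $\tau$.

The matrices $(A^p-I)^{-1}$ are uniformly bounded. So there is $C$ such that $\tau(B(x,r))=p$ implies $\dist(x,P_p)<Cr$. Fix $0<\beta<1$. Since $\delta=\dim_H\mu\ge hT>0$ and the pointwise dimension exists, almost every $x$ satisfies
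\begin{equation}\label{ratio}
\mu(B(x,2Ce^{-L}))\le e^{-\delta(1-\beta)L/2}\,\mu(B(x,ce^{-\beta L}/4))
\end{equation}
for all large $L$. Let $p\le\beta dL/H$, so that $P_p$ is $ce^{-\beta L}$-separated. For each fixed point $z$ of $A^p$ choose, if possible, a point $x_z\in B(z,Ce^{-L})$ satisfying \eqref{ratio}. The balls $B(x_z,ce^{-\beta L}/4)$ are disjoint. Hence the points which satisfy \eqref{ratio} and $\tau(B(x,e^{-L}))=p$ have measure at most $e^{-\delta(1-\beta)L/2}$. The Borel--Cantelli lemma gives $\Rl\ge\beta d/H$, and $\beta<1$ is arbitrary.

For the last statement let $d^u$ and $d^s$ be the unstable and stable dimensions of $A$. Then $H\ge d^u\lu$ and $H\ge d^s|\ls|$, and one of these is strict if there are three distinct exponents. This gives the first inequality.

To construct $\mu$ we use the usual coding by a homoclinic point. Split a non-zero $v\in\Z^d$ as $v^u+v^s$. Choose $N$ with $e^{N\lu}\ge3$ and $e^{N|\ls|}\ge3$. For $\omega\in\{0,1\}^\Z$ put
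\[
\pi(\omega)=\sum_{n\ge0}\omega_nA^{-Nn}v^u-\sum_{n<0}\omega_nA^{-Nn}v^s\in\R^d .
\]
If $\sigma$ is the shift, then $A^N\pi(\omega)=\pi(\sigma\omega)+\omega_0A^Nv$. So $\pi$ modulo $\Z^d$ semiconjugates $\sigma$ to $A^N$.

Apply to $\pi(\omega)$ the forms $\ell_i$ with $\log|\alpha_i|=\lu$ and $\log|\alpha_i|=\ls$; they do not vanish at $v$. By the choice of $N$, knowing $\pi(\omega)$ to within $e^{-L}$ determines $\omega_n$ for
\[
-\frac L{N|\ls|}+O(1)\le n\le\frac L{N\lu}-O(1).
\]
Thus $\pi$ is injective, and it is finite-to-one modulo $\Z^d$ because it is bounded. The image $\nu$ on $\T^d$ of the uniform Bernoulli measure has entropy $\log2$ for $A^N$, and $\dim_H\nu\ge\frac{\log2}N(\frac1\lu-\frac1\ls)$. The measure $\mu=\frac1N\sum_{j=0}^{N-1}A^j_*\nu$ is ergodic for $A$, has entropy $\frac{\log2}N$, and has the same dimension as $\nu$.
\end{proof}

\begin{remark}
Take $d=3$, Lebesgue measure, and exponents $\Lambda>\lambda>0>-\Lambda-\lambda$. Then $S_f=S_\mu$, and Theorem~\ref{thm1} gives
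\[
\kappa(\lambda)=\frac{\lambda}{\Lambda+2\lambda}\Big(1-\frac\lambda\Lambda\Big).
\]
The true rate $3/H$ equals $T/(1-\kappa_0)$ with $\kappa_0=\frac13(1-\lambda/\Lambda)$. By Dirichlet's theorem, units of a totally real cubic field provide such automorphisms with $\lambda/\Lambda$ arbitrarily close to one, and then $\kappa_0/\kappa(\lambda)\to1$. Hence Theorem~\ref{thm1} becomes false if $\kappa$ is multiplied by any constant larger than one.
\end{remark}

The second example shows that no continuous function of the five invariants in \eqref{new} gives a better bound at any point of their range. In particular \eqref{conj} fails for parameters arbitrarily close to any with $h<H$ and $\dim_H\mu>hT$.

\begin{proposition}\label{horse}
Let $a,b,h,H,\delta$ be positive numbers, put $T=1/a+1/b$, and assume $h\le H$ and $\delta\ge hT$. There are $C^\infty$ diffeomorphisms $f_N$, hyperbolic chain recurrence classes $X_N$, and ergodic measures $\mu_N$ on $X_N$ with $\Lu=a$ and $\Ls=-b$, such that as $N\to\infty$
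\[
h_{\mu_N}(f_N)\to h,\qquad \htop(f_N|_{X_N})\to H,\qquad \dim_H\mu_N\to\delta,
\]
and $\Ru\le T+(\delta-hT)/H+o(1)$ on $\supp\mu_N$.
\end{proposition}

\begin{proof}
Define $\lambda\in(0,a]$ by $\delta=h/\lambda+h/b$, and fix an integer $k$ with $h/k<\min(\lambda,b)$. For large $N$ put
\[
s=\Big\lceil\frac{Nh}{k\log2}\Big\rceil,\qquad t=\Big\lceil\frac{NH}{k\log2}\Big\rceil,\qquad \beta=e^{N\lambda/s}>2 .
\]
The maps $\phi_0(z)=\beta z$ and $\phi_1(z)=\beta z-\beta+1$ have a Cantor repeller in $[0,1]$, whose points are coded by binary sequences. For a binary word $w=w_1\cdots w_j$ let $\phi_w=\phi_{w_j}\circ\dots\circ\phi_{w_1}$. Our alphabet is the disjoint union of the set $\{0,1\}^s$ of \emph{short} symbols and the set $\{0,1\}^t$ of \emph{long} symbols.

Let $g$ be a Smale horseshoe diffeomorphism of $S^2$ with one leg for each symbol, affine with diagonal linear part on each leg. Its chain recurrent set consists of the horseshoe $Y$ and finitely many sinks and sources. On the short legs we prescribe the rates $e^{Na}$ and $e^{-Nb}$. This is possible because $2^se^{-N\min(a,b)}\to0$ and the long legs may be arbitrarily thin. On $S^2\times(\R\cup\{\infty\})$ define
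\[
F(y,z)=(g(y),\,A(y)z+B(y)),
\]
where $A\ge2$ and $B$ are smooth, and the fibre map equals $\phi_w$ near the leg $w$.

For $y\in Y$ with itinerary $(\omega_i)$, let $z(y)$ be the point of the repeller coded by the concatenation $\omega_0\omega_1\cdots$. The graph $X$ of $z(\cdot)$ is a hyperbolic set on which $F$ is a full shift. Every other point over $Y$ tends to the attractor $S^2\times\{\infty\}$, so $X$ is a chain recurrence class. Its entropy is $\log(2^s+2^t)$.

Let $\nu$ be the uniform Bernoulli measure on the short symbols. It has entropy $s\log2$ and exponents $Na$, $N\lambda$, $-Nb$. The Cantor sets in the fibre direction and in the stable direction have gaps, and $\lambda\le a$. So a ball of radius $e^{-L}$ centred in $\supp\nu$ has measure comparable to that of a cylinder over the times $[-L/(Nb),L/(N\lambda)]$. Thus $\nu$ has pointwise dimension $\frac{s\log2}N(\frac1\lambda+\frac1b)$ on its support.

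Let $x\in\supp\nu$ have itinerary $(\omega_i)$, and put
\[
n_+=\Big\lceil\frac L{Na}\Big\rceil,\qquad n_-=\Big\lceil\frac L{Nb}\Big\rceil,\qquad
m=\Big\lceil\frac st\Big(\frac1\lambda-\frac1a\Big)\frac LN\Big\rceil .
\]
Follow the word $\omega_{-n_-}\cdots\omega_{n_+-1}$ by the $m$ long symbols which spell the first $tm$ binary digits of $\omega_{n_+}\omega_{n_++1}\cdots$, and repeat periodically. The resulting periodic point has base coordinate within $O(e^{-L})$ of that of $x$. Its fibre coordinate is within $\beta^{-(sn_++tm)}\le e^{-L}$ of that of $x$. Its period $n_++n_-+m$ does not depend on $x$.

Now take the product of $k$ copies of $(F,X,\nu)$. This multiplies the entropies and the dimension by $k$, and leaves the values of the exponents and the bound on the period unchanged. Finally let $f_N$ be the cyclic tower of height $N$ over this product. This divides entropies and exponents by $N$ and multiplies return times by $N$. The invariants converge as stated, and
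\[
\Ru\le T+\frac st\Big(\frac1\lambda-\frac1a\Big)\longrightarrow T+\frac hH\Big(\frac1\lambda-\frac1a\Big)=T+\frac{\delta-hT}H .\qedhere
\]
\end{proof}

The right-hand side of \eqref{new} is at least $\dim_H\mu/H$. The third example therefore shows that uniform hyperbolicity cannot be dropped from Theorem~\ref{thm2}. It uses the families of symmetric periodic orbits of reversible maps (compare \cite{hlt}), and it obtains non-zero exponents from the invariance principle, in the spirit of \cite{op}.

\begin{proposition}\label{vol}
There are a $C^\infty$ volume-preserving diffeomorphism $f$ of $\T^6$ and a smooth ergodic hyperbolic measure $\mu$ of positive entropy such that
\[
\sup_{x\in\T^6}\Ru(x)<\frac{\dim_H\mu}{\htop(f)}\le\frac{\dim_H\mu}{h_\mu(f)} .
\]
\end{proposition}

\begin{proof}
Let $g=\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)^N$ act on $\T^2$, with exponents $\pm\Lambda$. The involution $\iota$ which exchanges the two coordinates satisfies $\iota g\iota=g^{-1}$. Consider the area-preserving flows on $\T^2$
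\[
P_1^s(z_1,z_2)=(z_1+s\sin2\pi z_2,\,z_2),\qquad P_2^s(z_1,z_2)=(z_1,\,z_2+s\sin2\pi z_1).
\]
Choose smooth functions $\alpha_1,\alpha_2$ on $\T^2$ with disjoint supports, such that $\alpha_i\circ\iota=-\alpha_i$ and $\alpha_i=1$ on a non-empty open set $U_i$. Put $\Phi_y=P_1^{\alpha_1(y)}\circ P_2^{\alpha_2(y)}$. Then $\Phi_{\iota y}=\Phi_y^{-1}$, and $\Phi_y$ is the identity when $\iota y=y$. The family $\Phi$ does not depend on $N$. For large $N$ define
\[
f(y,z,z')=(gy,\Phi_yz,\Phi_yz').
\]

\smallskip\noindent\emph{Return times.} Let $D$ be the diagonal of $\T^2$, that is, the fixed set of $\iota$. Let $y\in g^nD\cap g^{-n}D$ and $y_i=g^iy$. Then $y_{n+i}=\iota y_{n-i}$ for all $i$, so $y_{3n}=y_{-n}$. In the product $\Phi_{y_{3n-1}}\circ\dots\circ\Phi_{y_{-n}}$ the factors with indices $\pm n$ are trivial, and those with indices $n+i$ and $n-i$ cancel successively. Hence $f^{4n}$ fixes the whole fibre over $y$.

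The closed geodesics $g^{\pm n}D$ have length comparable to $e^{\Lambda n}$, and they meet at an angle bounded away from zero. Their intersection is therefore $O(e^{-\Lambda n})$-dense. Thus $\Ru\le4/\Lambda$ everywhere.

\smallskip\noindent\emph{Exponents.} We claim that $(y,z)\mapsto(gy,\Phi_yz)$ has non-zero fibre exponents on a set of positive volume. Suppose not. Let $\hat\Phi_y$ be the map induced by $\Phi_y$ on the projectivized tangent bundle of $\T^2$. Let $m$ be a probability measure which is invariant under the skew product of $g$ with $\hat\Phi$ and projects to volume on $\T^4$. The derivative of $\hat\Phi_y$ is block triangular and its diagonal blocks have zero exponents, so all fibre exponents of $m$ vanish.

For large $N$ the base dominates the fibres, and $\hat\Phi$ has stable and unstable holonomies. The stable one is $\lim_{n\to\infty}(\hat\Phi^n_{y'})^{-1}\circ\hat\Phi^n_y$, where $\hat\Phi^n_y=\hat\Phi_{g^{n-1}y}\circ\dots\circ\hat\Phi_y$, and the unstable one is defined likewise. We use the invariance principle of Avila and Viana \cite[Theorem~D]{av}. It states that, for a smooth cocycle with both holonomies over a hyperbolic base, an invariant measure with zero fibre exponents, whose projection has local product structure and full support, has a continuous disintegration $y\mapsto m_y$ invariant under both holonomies. By continuity, every $m_y$ projects to area, and $(\hat\Phi_y)_*m_y=m_{gy}$ for every $y$.

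For large $N$ the map $g$ has a horseshoe with one leg in $U_1$ and one in $U_2$. It contains fixed points $p_i\in U_i$, and a heteroclinic point $y$ from $p_1$ to $p_2$ with $g^ny\in U_1$ for $n<0$ and $g^ny\in U_2$ for $n\ge0$. The holonomies from $y$ to $p_1$ and to $p_2$ are the identity. So $m_{p_1}=m_{p_2}$, and this measure is invariant under the projectivized derivatives of both $P_1^1$ and $P_2^1$. At almost every point, the iterates of $DP_1^1$ push every direction to the horizontal one. By Poincar\'e recurrence the measure is carried by the horizontal direction. Likewise it is carried by the vertical direction. This contradiction proves the claim.

\smallskip\noindent\emph{Conclusion.} By the claim and Fubini's theorem, all six exponents of $f$ are non-zero on a set of positive volume. By Pesin's theorem \cite{p} this set contains an ergodic component of positive volume. Let $\mu$ be the normalized volume on it. Then $\dim_H\mu=6$, and $h_\mu(f)\ge\Lambda$ because $\mu$ projects to area on the base. Bowen's inequality for factors \cite[Theorem~17]{bo} gives $\htop(f)\le\Lambda+C$, where $C=4\log\max_y\|D\Phi_y\|$ does not depend on $N$. For large $N$ we have $4/\Lambda<6/(\Lambda+C)$.
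\end{proof}

\section{Application to the recurrence spectrum}\label{ap}

Let $\alpha_\tau^\mu(q)$ be the spectrum of recurrence dimensions of $\mu$, introduced in \cite{acs} and recalled in \cite[Section~5]{stv}. We only need the result of \cite{cs} that $\alpha^\mu_\tau(q)$ is the $\mu$-essential supremum of
\[
d_{\mu,q}(x)=\liminf_{r\to0}\inf_{y\in B(x,r)}\frac{\log\mu(B(y,r))+q\,\tau(B(y,r))}{\log r}.
\]
Here $d_{\mu,0}$ is the lower pointwise dimension, which equals $\dim_H\mu$ almost everywhere. The argument of \cite[Section~5]{stv} now gives sharper conclusions.

\begin{corollary}\label{cor2}
Let $R_*$ be the lower bound of Theorem~\ref{thm1}, or that of Theorem~\ref{thm2} when it applies. Then
\[
\alpha_\tau^\mu(q)\le\dim_H\mu-qR_*\quad\text{for $q\ge0$},\qquad
\alpha_\tau^\mu(q)\ge\dim_H\mu-qR_*\quad\text{for $q\le0$}.
\]
For an automorphism as in Proposition~\ref{torus} and any ergodic measure of positive entropy,
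\[
\alpha_\tau^\mu(q)=\dim_H\mu-\frac{q\,d}{H}\qquad\text{for all $q\in\R$.}
\]
\end{corollary}

\begin{proof}
For $q\ge0$, the choice $y=x$ gives $d_{\mu,q}\le d_{\mu,0}-q\Rl$. For $q\le0$, the inclusion $B(y,r)\subset B(x,2r)$ gives $d_{\mu,q}\ge d_{\mu,0}-q\Rl$. In the toral case, the same inclusion and Proposition~\ref{torus} show that, for almost every $x$, the ratio $\tau(B(y,r))/(-\log r)$ tends to $d/H$ uniformly in $y\in B(x,r)$. Hence $d_{\mu,q}=d_{\mu,0}-qd/H$ almost everywhere.
\end{proof}

\end{document}
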